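\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Uniqueness for a Keller-Segel-Stokes system]{An energy proof of uniqueness for the
Keller-Segel-Stokes system of porous medium type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Kang and Kim proved that H\"older continuous weak solutions of the three-dimensional
Keller-Segel-Stokes system of porous medium type are unique, using duality, vanishing viscosity
and Green function estimates. We derive their theorem from one energy inequality, which measures
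the difference of two densities in $\dot H^{-1}$ and the other differences in $L^2$. A short
additional argument shows that bounded weak solutions are unique as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a model for bacteria that swim in a viscous fluid and consume the oxygen
dissolved in it. The model goes back to Tuval et al.\ \cite{Tuval}. With diffusion of porous
medium type it reads
\begin{subequations}\label{KS}
\begin{align}
\partial_t\eta+v\cdot\nabla\eta-\Delta\eta^{1+\alpha}+\nabla\cdot(\eta\nabla c)=0
 &\quad\text{in $\R^3_T$},\\
\partial_t c+v\cdot\nabla c-\Delta c+c\eta=0 &\quad\text{in $\R^3_T$},\\
\partial_t v-\Delta v+\nabla p+\eta\nabla\phi=0,\qquad \nabla\cdot v=0
 &\quad\text{in $\R^3_T$},\\
(\eta,c,v)|_{t=0}=(\eta_0,c_0,v_0) &\quad\text{in $\R^3$},
\end{align}
\end{subequations}
where $\R^3_T=(0,T)\times\R^3$ and $T<\infty$. The unknowns are the cell density $\eta\ge0$,
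the oxygen concentration $c$, the velocity $v$ and the pressure $p$. The potential
$\phi=\phi(x)$ is given, and we assume throughout that
\begin{equation}\label{phi}
\nabla\phi\in W^{1,\infty}(\R^3).
\end{equation}

For $\alpha>\frac18$, Chung, Hwang, Kang and Kim \cite[Theorem 1.10]{CHKK} constructed H\"older
continuous weak solutions of \eqref{KS} (see Section~\ref{sec:weak} for the definition) and asked
whether they are unique. Bae, Kang and Kim \cite[Theorem 1.1]{BKK} answered the question as
follows.

\begin{theorem}\label{main}
Suppose that $\alpha>\frac18$ and that, for every $m<\infty$,
\begin{gather*}
\eta_0(1+|x|+|\ln\eta_0|)\in L^1(\R^3),\qquad \eta_0\in L^\infty(\R^3),\\
c_0\in (L^\infty\cap H^1\cap W^{1,m})(\R^3),\qquad v_0\in (L^2\cap W^{1,m})(\R^3).
\end{gather*}
Then \eqref{KS} has at most one H\"older continuous weak solution.
\end{theorem}

The statement in \cite{BKK} leaves the regularity of $\phi$ implicit. The proof there uses
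$\phi\in W^{2,\infty}$, which implies \eqref{phi}.

That proof, the only one known to us, adapts the duality method of Miura and Sugiyama \cite{MS}.
It eliminates $c$ and $v$ through Green functions, for which Gaussian and Schauder estimates are
established. It then solves a regularized nonlocal dual problem by maximal regularity and
iteration, and lets the regularization vanish. Our aim is to prove Theorem~\ref{main} by
integration by parts and Gronwall's inequality instead.

The argument runs as follows. Let $(\eta,c,v)$ be the difference of two solutions, let
$G=\nabla(-\Delta)^{-1}\eta$, and put
\[
E=\|G\|_{L^2}^2+\|c\|_{L^2}^2+\|v\|_{L^2}^2.
\]
In the evolution of $E$ the degenerate diffusion has a good sign and can be discarded. The
equations for $c$ and $v$ are linear in $\eta=-\nabla\cdot G$, so one integration by parts
bounds their coupling terms by $E$ and the dissipation of $c$ and $v$. The transport of $\eta$
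costs only the Lipschitz norm of the drift, because $G$ is a gradient. Hence $E'\le CE$.

These devices have a history. The monotonicity of the porous medium operator in $H^{-1}$ is
classical \cite{Brezis}. The $H^{-1}$ estimate with a drift, including the integration by parts
in \eqref{drift} below, was used for aggregation equations by Bertozzi and Slep\v{c}ev \cite{BS}
and for parabolic-elliptic Keller-Segel models by Bedrossian, Rodr\'iguez and Bertozzi
\cite{BRB}. It was applied to fully parabolic volume-filling models by Lauren\c{c}ot and Wrzosek
\cite{LW} and recently by Shibata \cite{Shibata}. The structural condition in \cite{Shibata}
would here require $(r-s)^2\le C(r-s)(r^{1+\alpha}-s^{1+\alpha})$, which fails near $r=s=0$.
Carrillo, Lisini and Mainini \cite{CLM} treated the fully parabolic Keller-Segel system, with
nonlinear diffusion but no fluid, by pairing the Wasserstein distance with the $L^2$ norm. Our
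contribution is to show that the $H^{-1}$ estimate closes for the coupled system \eqref{KS}.

The same energy inequality gives a stronger result, in which no continuity is assumed.

\begin{theorem}\label{bounded}
Suppose that $\alpha\ge0$, $\eta_0\in L^1\cap L^\infty$, $c_0\in H^1\cap W^{1,4}$ and
$v_0\in L^2\cap W^{1,4}$. Then \eqref{KS} has at most one bounded weak solution.
\end{theorem}

Here the drift need not be Lipschitz. As in \cite{BRB,CLM}, we overcome this with Yudovich's idea
\cite{Yudovich} of allowing a logarithmic loss. The estimate we need comes from cutting a Duhamel
integral in two.

\begin{remark}
H\"older continuity on all of $\R^3_T$ forces $\eta_0$ and $\nabla^2c_0$ to be continuous, which
the hypotheses of Theorem~\ref{main} do not guarantee. One may therefore prefer to read that
theorem as a statement about bounded solutions that are H\"older continuous for positive times
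only. Theorem~\ref{bounded} covers this reading too.
\end{remark}

Section~\ref{sec:prelim} contains the definitions and two lemmas. Theorem~\ref{main} is proved
in Section~\ref{sec:main}. Section~\ref{sec:bounded}, which is not needed for that proof,
establishes Theorem~\ref{bounded}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
\begin{itemize}
\item Function spaces are over $\R^3$, and so are integrals without limits. We write
$\|\cdot\|_r$ for the $L^r$ norm, $L^s_TX$ for $L^s(0,T;X)$, and $\langle\cdot,\cdot\rangle$ for
the pairing of $H^{-1}$ with $H^1$.
\item Constants $C$ may depend on $\alpha$, $T$, $\phi$ and the solutions at hand, but never on
$t$ or on the parameter $\epsilon$ of Section~\ref{sec:bounded}.
\item $\QQ$ is the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$, and $\PP=I-\QQ$ is the
Leray projection. Both are orthogonal projections on every $H^s$, and
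$\nabla\cdot\QQ F=\nabla\cdot F$.
\end{itemize}

\subsection{Weak solutions}\label{sec:weak}
We call $(\eta,c,v)$ a \emph{bounded weak solution} of \eqref{KS} if
\begin{equation}\label{class}
0\le\eta\in L^\infty_T(L^1\cap L^\infty),\qquad c\in L^\infty_T(H^1\cap L^\infty),\qquad
v\in L^\infty_TL^2\cap L^2_TH^1,
\end{equation}
if $\nabla\cdot v=0$, and if
\begin{subequations}\label{weak}
\begin{align}
\partial_t\eta-\Delta\eta^{1+\alpha}&=-\nabla\cdot\big(\eta(v+\nabla c)\big),\label{weak-eta}\\
\partial_tc-\Delta c&=-\nabla\cdot(cv)-c\eta,\label{weak-c}\\
\partial_tv-\Delta v&=-\PP(\eta\nabla\phi)\label{weak-v}
\end{align}
\end{subequations}
hold, together with the initial conditions, against test functions in
$C_c^\infty([0,T)\times\R^3)$. By density, \eqref{weak-v} is equivalent to the usual formulation
with divergence-free test fields. That formulation involves only $\PP v_0$, so we take
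$v_0=\PP v_0$. The pressure gradient is determined by $\eta$ and $v$.

A \emph{H\"older continuous weak solution} \cite[Definitions 1.3 and 1.4]{CHKK} is a bounded weak
solution such that, for some $\beta>0$,
\begin{equation}\label{holder}
\eta,\ \partial_tc,\ \partial_tv,\ \nabla^2c,\ \nabla^2v\in \mathcal C^\beta(\R^3_T).
\end{equation}
It also satisfies some sign and integrability conditions that we do not use. As in \cite{BKK},
the norm of $\mathcal C^\beta$ includes the supremum norm. By \eqref{class}, \eqref{holder} and
the interpolation inequality $\|f\|_{W^{1,\infty}}\le C(\|f\|_2+\|\nabla^2f\|_\infty)$, such a
solution satisfies
\begin{equation}\label{lip}
v,\ \nabla c\in L^\infty_TW^{1,\infty}.
\end{equation}

\subsection{Two lemmas}
The first lemma is the standard chain rule.

\begin{lemma}[{\cite[Chapter III, Lemma 1.2]{Temam}}]\label{chain}
If $u\in L^2_TH^1$ and $\partial_tu\in L^2_TH^{-1}$, then $u\in C([0,T];L^2)$, the function
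$\|u\|_2^2$ is absolutely continuous, and
$\frac12\frac{d}{dt}\|u\|_2^2=\langle\partial_tu,u\rangle$ for a.e.\ $t$.
\end{lemma}

\begin{lemma}\label{parts}
Let $G\in H^1$ be a curl-free vector field and let $\eta=-\nabla\cdot G$. For all functions
$f\in H^1$, $g\in W^{1,\infty}$ and all vector fields $B\in W^{1,\infty}$,
\begin{align}
\Big|\int\eta\,gf\,dx\Big|
 &\le\|G\|_2\big(\|\nabla g\|_\infty\|f\|_2+\|g\|_\infty\|\nabla f\|_2\big),\label{source}\\
\Big|\int\eta\,B\cdot G\,dx\Big|&\le C\|\nabla B\|_\infty\|G\|_2^2.\label{drift}
\end{align}
\end{lemma}

\begin{proof}
We have $\int\eta h\,dx=\int G\cdot\nabla h\,dx$ for all $h\in H^1$. The choice $h=gf$ gives
\eqref{source}. Next take $h=B\cdot G$. Since $\partial_iG^j=\partial_jG^i$, we have
$\sum_iG^i\partial_iG^j=\frac12\partial_j|G|^2$, and $|G|^2\in W^{1,1}$. Therefore
\begin{align*}
\int\eta\,B\cdot G\,dx
&=\int\Big(\sum_{i,j}G^iG^j\partial_iB^j+\frac12B\cdot\nabla|G|^2\Big)dx\\
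&=\int\Big(\sum_{i,j}G^iG^j\partial_iB^j-\frac12(\nabla\cdot B)|G|^2\Big)dx,
\end{align*}
which gives \eqref{drift}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $(\eta_i,c_i,v_i)$, $i=1,2$, be bounded weak solutions with the same initial data. Set
\[
\eta=\eta_1-\eta_2,\quad c=c_1-c_2,\quad v=v_1-v_2,\quad
\Theta=\eta_1^{1+\alpha}-\eta_2^{1+\alpha},\quad b=v_1+\nabla c_1.
\]
Until Section~\ref{sec:end} we assume only that
\[
M(t):=1+\|v_1(t)\|_\infty+\|\nabla c_1(t)\|_\infty<\infty\quad\text{for a.e.\ }t.
\]

\subsection{The equations for the difference}
Subtracting the two copies of \eqref{weak}, we obtain, with zero initial data,
\begin{subequations}\label{diff}
\begin{align}
\partial_t\eta+\nabla\cdot J&=0,\qquad J:=-\nabla\Theta+\eta b+\eta_2(v+\nabla c),
 \label{diff-eta}\\
\partial_tc-\Delta c&=-\nabla\cdot(cv_1+c_2v)-\eta_2c-\eta c_1,\label{diff-c}\\
\partial_tv-\Delta v&=-\PP(\eta\nabla\phi).\label{diff-v}
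\end{align}
\end{subequations}
By \eqref{class} and \eqref{phi}, each of $J$, $\partial_tc$ and $\partial_tv$ belongs to
$L^2_TH^{-1}$. Define
\[
G(t)=\int_0^t\QQ J(s)\,ds\in L^\infty_TH^{-1}.
\]
Then $G=\QQ G$ is curl-free, and \eqref{diff-eta} gives $\eta=-\nabla\cdot G$. Since the Fourier
transform $\widehat G(\xi)$ is parallel to $\xi$, we have $|\xi||\widehat G|=|\widehat\eta|$. As
$\eta\in L^\infty_TL^2$, it follows that $G\in L^\infty_TH^1$. Thus Lemma~\ref{chain} applies to
$G$, $c$ and $v$. We put
\[
E=\|G\|_2^2+\|c\|_2^2+\|v\|_2^2,\qquad D=\|\nabla c\|_2^2+\|\nabla v\|_2^2,
\]
so that $E$ is absolutely continuous and $E(0)=0$.

\subsection{The energy inequality}
We have $\langle\partial_tG,G\rangle=\langle J,\QQ G\rangle=\langle J,G\rangle$ and $\PP v=v$.
Hence, for a.e.\ $t$,
\begin{align*}
\frac12\frac{d}{dt}\|G\|_2^2+\int\Theta\eta\,dx
 &=\int\eta\,b\cdot G\,dx+\int\eta_2(v+\nabla c)\cdot G\,dx,\\
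\frac12\frac{d}{dt}\|c\|_2^2+\|\nabla c\|_2^2+\int\eta_2c^2\,dx
 &=\int(cv_1+c_2v)\cdot\nabla c\,dx-\int\eta\,c_1c\,dx,\\
\frac12\frac{d}{dt}\|v\|_2^2+\|\nabla v\|_2^2&=-\int\eta\,\nabla\phi\cdot v\,dx.
\end{align*}
The two integrals on the left are nonnegative, since $r\mapsto r^{1+\alpha}$ is increasing and
$\eta_2\ge0$. Because $\eta_2$ and $c_2$ are bounded, the Cauchy-Schwarz inequality gives
\[
\Big|\int\eta_2(v+\nabla c)\cdot G\,dx\Big|+\Big|\int(cv_1+c_2v)\cdot\nabla c\,dx\Big|
\le CM\big(E+\sqrt{ED}\big).
\]
By \eqref{source} with $g=c_1$, and with $g$ a component of $\nabla\phi$,
\[
\Big|\int\eta\,c_1c\,dx\Big|+\Big|\int\eta\,\nabla\phi\cdot v\,dx\Big|
\le CM\big(E+\sqrt{ED}\big).
\]
We add the three identities and absorb $CM\sqrt{ED}$ into $D$ by Young's inequality. This yields
\begin{equation}\label{energy}
E'\le2\int\eta\,b\cdot G\,dx+CM^2E\quad\text{for a.e.\ }t\in(0,T).
\end{equation}

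\subsection{Conclusion}\label{sec:end}
Suppose now that the solutions are H\"older continuous. By \eqref{lip}, $M$ is bounded and
$b\in L^\infty_TW^{1,\infty}$. So \eqref{energy} and \eqref{drift} give $E'\le CE$. Since
$E(0)=0$, Gronwall's inequality shows that $E\equiv0$. Thus $c=0$, $v=0$ and
$\eta=-\nabla\cdot G=0$, and Theorem~\ref{main} is proved. \qed

\begin{remark}
The proof still works if $\eta\nabla c$ and $c\eta$ in \eqref{KS} are replaced by
$\chi(c)\eta\nabla c$ and $\kappa(c)\eta$ with $\chi$ and $\kappa$ locally Lipschitz, a case left
aside in \cite{BKK}. Indeed, $b=v_1+\chi(c_1)\nabla c_1$ remains in $L^\infty_TW^{1,\infty}$. The
factor $v+\nabla c$ in $J$ becomes
\[
v+\chi(c_2)\nabla c+\big(\chi(c_1)-\chi(c_2)\big)\nabla c_1,
\]
whose $L^2$ norm is at most $C(\sqrt E+\sqrt D)$. The terms $\eta_2c$ and $\eta c_1$ in
\eqref{diff-c} become $\eta_2(\kappa(c_1)-\kappa(c_2))$ and $\eta\kappa(c_1)$. The first
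contributes at most $CE$, and \eqref{source} with $g=\kappa(c_1)$ handles the second.
\end{remark}

\section{Uniqueness of bounded weak solutions}\label{sec:bounded}

In this section the following decomposition of the drift takes the place of \eqref{lip}.

\begin{lemma}\label{split}
Let $(\eta,c,v)$ be a bounded weak solution with data as in Theorem~\ref{bounded}. For a.e.\ $t$
we have $\|v(t)\|_\infty+\|\nabla c(t)\|_\infty\le Ct^{-3/8}$. Moreover, for each
$\epsilon\in(0,\frac12]$ we can write $v+\nabla c=B+R$ with $B(t)\in W^{1,\infty}$ and
\[
\|\nabla B(t)\|_\infty\le Ct^{-7/8}\ln(1/\epsilon),\qquad \|R(t)\|_\infty\le C\sqrt\epsilon.
\]
\end{lemma}

\begin{proof}
Young's convolution inequality gives the heat kernel bounds
\begin{equation}\label{heat}
\|\nabla^ke^{t\Delta}f\|_r\le Ct^{-\frac k2-\frac32(\frac1q-\frac1r)}\|f\|_q,
\qquad 1\le q\le r\le\infty,\quad k=0,1,2.
\end{equation}
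Suppose that $u\in L^\infty_TL^2$ solves $\partial_tu-\Delta u=f$ with $f\in L^\infty_TL^2$ and
$u(0)=u_0\in L^2\cap W^{1,4}$. Then
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(s)\,ds.
\]
Since $(t-s)^{-7/8}$ is integrable, \eqref{heat} with $(q,r)=(2,4)$ and $(q,r)=(4,\infty)$ shows,
respectively, that
\begin{enumerate}
\item[(i)] $u\in L^\infty_TW^{1,4}\subset L^\infty_TL^\infty$;
\item[(ii)] $\|\nabla u(t)\|_\infty\le Ct^{-3/8}$, provided that also $f\in L^\infty_TL^4$.
\end{enumerate}
As $\PP$ is bounded on $L^4$ \cite[Chapter II]{Stein}, both statements apply to \eqref{weak-v}.
Thus $v$ is bounded and $\|\nabla v(t)\|_\infty\le Ct^{-3/8}$. Consequently the right-hand side
$f=-v\cdot\nabla c-c\eta$ of \eqref{weak-c} lies in $L^\infty_TL^2$. By (i) it lies in
$L^\infty_TL^4$, and then (ii) gives
\[
\|\nabla c(t)\|_\infty+\|f(t)\|_\infty\le Ct^{-3/8}.
\]
This proves the first assertion. With the same $f$, set
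\[
B(t)=v(t)+e^{t\Delta}\nabla c_0+\int_0^{(1-\epsilon)t}\nabla e^{(t-s)\Delta}f(s)\,ds,\qquad
R(t)=\int_{(1-\epsilon)t}^t\nabla e^{(t-s)\Delta}f(s)\,ds.
\]
By \eqref{heat} and the substitution $s=t\sigma$,
\begin{align*}
\|R(t)\|_\infty&\le Ct^{1/8}\int_{1-\epsilon}^1(1-\sigma)^{-1/2}\sigma^{-3/8}\,d\sigma
 \le C\sqrt\epsilon,\\
\|\nabla B(t)\|_\infty&\le Ct^{-7/8}+Ct^{-3/8}\int_0^{1-\epsilon}(1-\sigma)^{-1}\sigma^{-3/8}
 \,d\sigma\le Ct^{-7/8}\ln(1/\epsilon).
\end{align*}
Finally, $B(t)=v(t)+\nabla c(t)-R(t)$ is bounded.
\end{proof}

\subsection*{Proof of Theorem \ref{bounded}}
We return to the notation of Section~\ref{sec:main} and apply Lemma~\ref{split} to
$(\eta_1,c_1,v_1)$. Then $M^2\le Ct^{-3/4}$, so \eqref{energy} holds. Writing $b=B+R$ and using
\eqref{drift} for $B$, we get
\[
\int\eta\,b\cdot G\,dx\le C\|\nabla B\|_\infty\|G\|_2^2+\|R\|_\infty\|\eta\|_2\|G\|_2
\le Ct^{-7/8}\ln(1/\epsilon)\,E+C\sqrt{\epsilon E}.
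\]
Hence there is a constant $K>0$, independent of $\epsilon\in(0,\frac12]$, such that
\[
E'\le Kt^{-7/8}\ln(1/\epsilon)\,(E+\epsilon)\quad\text{for a.e.\ }t\in(0,T).
\]
If $E(t_0)=0$, Gronwall's inequality gives
\[
E(t)+\epsilon\le\epsilon^{\,1-8K(t^{1/8}-t_0^{1/8})}\quad\text{for }t_0\le t\le T.
\]
Letting $\epsilon\to0$, we find that $E(t)=0$ whenever
$0\le t^{1/8}-t_0^{1/8}\le\frac1{16K}$. Starting from $t_0=0$, finitely many such steps cover
$[0,T]$. So $E\equiv0$, and the two solutions coincide. \qed

\begin{thebibliography}{99}

\bibitem{BKK} H. Bae, K. Kang and S. Kim, \emph{Uniqueness of solutions for Keller-Segel system
of porous medium type coupled to fluid equations}, J. Differential Equations \textbf{264} (2018),
5360--5387; arXiv:1801.00556.

\bibitem{BRB} J. Bedrossian, N. Rodr\'iguez and A. L. Bertozzi, \emph{Local and global
well-posedness for aggregation equations and Patlak-Keller-Segel models with degenerate
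diffusion}, Nonlinearity \textbf{24} (2011), 1683--1714.

\bibitem{BS} A. L. Bertozzi and D. Slep\v{c}ev, \emph{Existence and uniqueness of solutions to an
aggregation equation with degenerate diffusion}, Commun. Pure Appl. Anal. \textbf{9} (2010),
1617--1637.

\bibitem{Brezis} H. Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to
nonlinear partial differential equations}, in Contributions to Nonlinear Functional Analysis,
Academic Press, 1971, 101--156.

\bibitem{CLM} J. A. Carrillo, S. Lisini and E. Mainini, \emph{Uniqueness for Keller-Segel-type
chemotaxis models}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1319--1338.

\bibitem{CHKK} Y.-S. Chung, S. Hwang, K. Kang and J. Kim, \emph{H\"older continuity of
Keller-Segel equations of porous medium type coupled to fluid equations}, J. Differential
Equations \textbf{263} (2017), 2157--2212; numbering as in arXiv:1701.02823.

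\bibitem{LW} Ph. Lauren\c{c}ot and D. Wrzosek, \emph{A chemotaxis model with threshold density
and degenerate diffusion}, Progr. Nonlinear Differential Equations Appl. \textbf{64},
Birkh\"auser, 2005, 273--290.

\bibitem{MS} M. Miura and Y. Sugiyama, \emph{On uniqueness theorem on weak solutions to the
parabolic-parabolic Keller-Segel system of degenerate and singular types}, J. Differential
Equations \textbf{257} (2014), 4064--4086.

\bibitem{Shibata} O. Shibata, \emph{Existence and uniqueness of global weak solutions to
degenerate volume-filling chemotaxis systems with source terms}, arXiv:2609.29883 (2026).

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton University Press, 1970.

\bibitem{Temam} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis},
North-Holland, 1977.

\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and
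R. E. Goldstein, \emph{Bacterial swimming and oxygen transport near contact lines}, Proc. Natl.
Acad. Sci. USA \textbf{102} (2005), 2277--2282.

\bibitem{Yudovich} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid},
Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
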